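\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ww}{\underline{w}_0}

\begin{document}

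\title[PBW-type filtrations in types $B_n$ and $D_n$]{PBW-type filtrations with monomial ideals\\ in types $B_n$ and $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every orthogonal Lie algebra we give an $\NN$-filtration of $U(\n^-)$ with commutative associated graded algebra, for which all simple finite-dimensional modules degenerate to quotients by monomial ideals. The resulting bases are parametrized by the lattice points of rational polytopes, and the same degrees degenerate $U_q(\n^-)$ to a $q$-commutative polynomial algebra. This proves both parts of a conjecture of Backhaus, Fang and Fourier for all classical Lie algebras. The main tool is a finite generation criterion obtained from the trace of Frobenius. We also determine the quantum degree cone in every type and for every reduced decomposition, as conjectured by Fang, Fourier and Reineke.
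\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Degree functions and monomial ideals}
Let $\g=\n^+\oplus\mathfrak h\oplus\n^-$ be a complex simple Lie algebra of rank $n$, with positive roots $\Delta_+=\{\beta_1,\ldots,\beta_N\}$. Let $\cD$ be the set of functions $\bd:\Delta_+\to\ZZ_{>0}$ such that $d_\alpha+d_\beta>d_{\alpha+\beta}$ whenever $\alpha+\beta$ is a root. If the root vector $f_\beta$ is given degree $d_\beta$, then $U(\n^-)$ becomes a filtered algebra with associated graded algebra $S(\n^-)$. The simple module $V(\lambda)$ degenerates to a cyclic module
\[
V^{\bd}(\lambda)=S(\n^-)/I^{\bd}(\lambda).
\]
For a reduced decomposition $\ww$ of the longest element of the Weyl group, one can give the same degrees to Lusztig's root vectors $F_\beta\in U_q(\n^-)$. We write $\cD^q_{\ww}\subset\cD$ for the set of those $\bd$ which define an algebra filtration whose associated graded algebra is the $q$-commutative polynomial algebra $S_q(\n^-)$.

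The constant degree gives the PBW filtration of \cite{FFL1}, whose ideals are usually not monomial. Fang, Fourier and Reineke \cite{FFR1} found, in type $A_n$, a degree in $\cD^q_{\ww}$ for which $I^{\bd}(\lambda)$ is monomial for all $\lambda$ at once. Let $\mathcal S_{\rm gm}\subset\cD$ be the set of degrees with this last property. Backhaus, Fang and Fourier \cite{BFF} showed that $\mathcal S_{\rm gm}\neq\emptyset$ also in types $C_n$, $B_3$, $D_4$ and $G_2$, and they conjectured:
\begin{enumerate}
\item[(C1)] $\mathcal S_{\rm gm}\neq\emptyset$ for every $\g$;
\item[(C2)] if $\g$ is simply-laced, then $\mathcal S_{\rm gm}\cap\cD^q_{\ww}\neq\emptyset$ for some $\ww$.
\end{enumerate}
Finitely many modules are always handled by a sufficiently general degree. The difficulty is to find one integral degree for all of them.

\subsection*{Orthogonal Lie algebras}
Our main result treats the two remaining infinite families. We enumerate the positive roots row by row:
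\[
\ve_1-\ve_2,\ \ldots,\ \ve_1-\ve_n,\ (\ve_1),\ \ve_1+\ve_n,\ \ldots,\ \ve_1+\ve_2,\quad \ve_2-\ve_3,\ \ldots,
\]
where $\ve_i$ occurs in type $B_n$ only. This enumeration comes from a reduced decomposition $\ww$. We write $f^{\bs}=f_{\beta_1}^{s_1}\cdots f_{\beta_N}^{s_N}$, and define $F^{\bs}$ in the same way.

\begin{thma}
Let $\g$ be of type $B_n$ or $D_n$, and put $d_{\beta_k}=M^{N-k}$, where $M$ is a sufficiently large integer depending only on $\g$. Then $\bd\in\cD^q_{\ww}$. There are rational polytopes $P(\lambda)$, the slices of one rational polyhedral cone, such that for every dominant integral weight $\lambda$:
\begin{enumerate}
\item the ideal $I^{\bd}(\lambda)$ is monomial;
\item the vectors $f^{\bs}v_\lambda$ with $\bs\in P(\lambda)\cap\ZZ^N$ form a basis of $V^{\bd}(\lambda)$;
\item the vectors $F^{\bs}\mathbf v_\lambda$ with $\bs\in P(\lambda)\cap\ZZ^N$ form a basis of the simple $U_q(\g)$-module $V_q(\lambda)$.
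\end{enumerate}
\end{thma}

Together with \cite{FFR1,BFF}, this proves (C1) and (C2) for all classical Lie algebras. We do not settle the remaining cases, which are $F_4,E_6,E_7,E_8$ for (C1) and $E_6,E_7,E_8$ for (C2). See also Section~\ref{sec:other}.

Other monomial bases for orthogonal Lie algebras have been constructed by Makhlin \cite{Mak}, Gornitskii \cite{Gor}, and Molev and Yakimova \cite{MY}. Makhlin's filtration in type $B_n$ gives the short roots half the degree of the long ones, so its graded algebra is not commutative. Gornitskii's bases do not come from $\cD$ either: his basis of the spin module of $B_n$ omits $f_{\ve_1}v_{\varpi_n}$, although for each $\bd\in\cD$ no other monomial of this weight has degree as small as $f_{\ve_1}$. Kiritchenko \cite{Kir1,Kir2} studied lexicographic valuations close to the one used here. She computed their Newton--Okounkov bodies in types $A$ and $C$ by means of minors, and in types $B$ and $D$ in small rank.

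\subsection*{Finite generation from the Frobenius trace}
The proofs in \cite{FFR1,BFF} rest on the fact that the basis of $V(\lambda)$ is a Minkowski sum of bases of fundamental modules. For the degree in Theorem~A this is false (Example~\ref{ex:mink}), so we argue differently.

Fix a monomial order on $\NN^N$. The pairs $(\lambda,\bs)$ such that $f^{\bs}v_\lambda$ is not in the span of the $f^{\bt}v_\lambda$ with $\bt<\bs$ form a monoid $\Gamma$ in the lattice $\Lambda=\cP\times\ZZ^N$, where $\cP$ is the weight lattice. This is Vinberg's monoid of essential signatures, see \cite{FFL3,Gor}. Let $C$ be the closed convex cone generated by $\Gamma$, and put
\[
\kappa=(2\rho,\one)\in\Lambda,\qquad \one=(1,\ldots,1),
\]
where $2\rho$ is the sum of the positive roots.

\begin{thmb}
Let $\g$, the enumeration of $\Delta_+$ and the monomial order be arbitrary. If $\kappa$ is an interior point of $C$, then $C$ is a rational polyhedral cone and $\Gamma=C\cap\Lambda$. In particular, $\Gamma$ is finitely generated.
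\end{thmb}

The hypothesis can be checked without knowing generators of $\Gamma$. For orthogonal Lie algebras, two families of minors suffice.

The link between the Frobenius trace and the initial monomial $x_1\cdots x_N$ is taken from Lakshmibai, Mehta and Parameswaran \cite{LMP} and from Knutson \cite{Knu}. Products of minors like those in Section~\ref{sec:interior} appear for type $A$ in \cite{LT}. Theorem~B was suggested by the finite generation theorem of Liu, Xu and Zhuang for special complements \cite{LXZ}, but its proof is elementary and independent of that theorem. Steinert \cite{Ste} studied the anticanonical polytope when finite generation and saturation are assumed. For polyhedrality of Okounkov cones of Bott--Samelson varieties, see \cite{SS}.

\subsection*{Quantum groups}
For $\ww$ adapted to a Dynkin quiver, \cite[Theorem B]{FFR1} describes $\cD^q_{\ww}$ by dimensions of Hom-spaces. We remove both the restriction on the type and the restriction on $\ww$.

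Let $\ww=s_{i_1}\cdots s_{i_N}$, $w_p=s_{i_1}\cdots s_{i_p}$, $\beta_k=w_{k-1}\alpha_{i_k}$ and $d_k=d_{\beta_k}$. Let $\mathcal E$ be the set of positions $p$ such that the letter $i_p$ occurs again later, and let $p^+$ be its next position. For $p\in\mathcal E$ put
\[
L_p(\bd)=d_p+d_{p^+}+\sum_{p<k<p^+}\langle\alpha_{i_p},\alpha_{i_k}^\vee\rangle\, d_k .
\]
Define $\bd^{(p)}\in\NN^N$ as follows: its $k$-th entry is $0$ for $k\le p$, and is the coefficient of $\alpha_{i_p}$ in $w_p^{-1}\beta_k$ for $k>p$.

\begin{thmc}
Let $\g$ and $\ww$ be arbitrary. For $\bd:\Delta_+\to\ZZ_{>0}$ the following are equivalent:
\begin{enumerate}
\item $\bd\in\cD^q_{\ww}$;
\item $L_p(\bd)>0$ for all $p\in\mathcal E$;
\item $\bd=\eta+\sum_{p\in\mathcal E}a_p\bd^{(p)}$, with integers $a_p\geq1$ and a linear form $\eta$ on the root lattice.
\end{enumerate}
\end{thmc}

The implication (1)$\Rightarrow$(2) is due to Fang, Fourier and Reineke \cite{FFR2}. The converse is their Conjecture~1, which they proved for decompositions adapted to a quiver. For related results on Poisson structures of Bott--Samelson cells, see \cite{LM}.

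\bigskip
Section~\ref{one} reduces monomiality to finite generation of $\Gamma$. Theorem~B is proved in Section~\ref{two}, Theorem~C in Section~\ref{three}, and Theorem~A in Section~\ref{four}.

\section{PBW filtrations}\label{one}

For essential monomials we refer to \cite{FFL3} and \cite[Section 2]{Gor}.

\subsection{Background}
Let $G$ be the simply connected group with Lie algebra $\g$, and let $B$ be the Borel subgroup with Lie algebra $\mathfrak h\oplus\n^+$. Let $\varpi_1,\ldots,\varpi_n$ be the fundamental weights and $\cP_+$ the set of dominant integral weights. We take the $f_\beta$ from a Chevalley basis; rescaling them affects none of our theorems.

For $\bd\in\cD$, the filtration step $\ff_kU(\n^-)$ has as a basis the ordered monomials $f^{\bs}$ with $\bd\cdot\bs\le k$. We put $\ff_kV(\lambda)=\ff_kU(\n^-)v_\lambda$, where $v_\lambda$ is a highest weight vector. The module $V^{\bd}(\lambda)$ is the associated graded space.

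\subsection{Essential monomials}
Put $u(x)=\exp(x_1f_{\beta_1})\cdots\exp(x_Nf_{\beta_N})$. To $\xi\in V(\lambda)^*$ we attach the polynomial
\begin{equation}\label{eq:poly}
\xi(u(x)v_\lambda)=\sum_{\bt\in\NN^N}\frac{\xi(f^{\bt}v_\lambda)}{t_1!\cdots t_N!}\,x^{\bt}.
\end{equation}
This identifies $V(\lambda)^*$ with a subspace $R(\lambda)\subset\CC[x_1,\ldots,x_N]$. We put $R(\lambda)=0$ if $\lambda$ is not dominant. Geometrically, $R(\lambda)$ is the space of sections of a line bundle $\cL_\lambda$ on $G/B$, restricted to the open cell $\{u(x)B\}$. In particular, $R(\lambda)R(\mu)\subset R(\lambda+\mu)$.

For a non-zero polynomial $g$, let $\nu(g)$ be the \emph{smallest} exponent occurring in $g$ with respect to the monomial order. Put $S(\lambda)=\nu(R(\lambda)\setminus\{0\})$. Then $\#S(\lambda)=\dim R(\lambda)$, and \eqref{eq:poly} shows that
\[
\Gamma=\{(\lambda,\bs)\mid\lambda\in\cP_+,\ \bs\in S(\lambda)\}.
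\]
This is a monoid because $\nu(gg')=\nu(g)+\nu(g')$.

The monoid $\Gamma$ generates $\Lambda$ as a group. Indeed, $(\varpi_i,0)\in\Gamma$ for all $i$. Moreover, the open cell is the non-vanishing locus of a section of $\cL_\rho$, so every $x_k$ lies in $R(l\rho)$ for large $l$.

\subsection{Finite generation and monomial ideals}

\begin{proposition}\label{prop:mono}
Suppose that $\Gamma$ is finitely generated. Then there is a finite set $\mathcal T$ of pairs $\bs<\bt$ in $\NN^N$ with the following property. If $\bd\in\cD$ satisfies $\bd\cdot\bs<\bd\cdot\bt$ for all pairs in $\mathcal T$, then for every $\lambda\in\cP_+$:
\begin{enumerate}
\item the $f^{\bs}v_\lambda$ with $\bs\in S(\lambda)$ form a basis of $V^{\bd}(\lambda)$;
\item $I^{\bd}(\lambda)$ is spanned by the $f^{\bt}$ with $\bt\notin S(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose finitely many generators $(\lambda_i,\bs_i)$ of $\Gamma$, and $g_i\in R(\lambda_i)$ with $\nu(g_i)=\bs_i$. Let $\mathcal T$ consist of the pairs $\bs_i<\bt$ such that $x^{\bt}$ occurs in $g_i$.

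Let $\bd$ be as in the statement, and let $\bs\in S(\lambda)$. A suitable product of the $g_i$ lies in $R(\lambda)$ and has $x^{\bs}$ as its only monomial of least $\bd$-degree. By \eqref{eq:poly}, the corresponding form $\xi_{\bs}\in V(\lambda)^*$ satisfies
\[
\xi_{\bs}(f^{\bs}v_\lambda)\ne0,\qquad
\xi_{\bs}(f^{\bt}v_\lambda)=0\quad\text{if }\bt\neq\bs\text{ and }\bd\cdot\bt\le\bd\cdot\bs .
\]
By triangularity, the $f^{\bs}v_\lambda$ with $\bs\in S(\lambda)$ form a basis of $V(\lambda)$.

Now let $\bt\notin S(\lambda)$ with $f^{\bt}v_\lambda\neq0$, and write $f^{\bt}v_\lambda=\sum_{\bs\in S(\lambda)}c_{\bs}f^{\bs}v_\lambda$. Take $\bs$ of largest degree with $c_{\bs}\neq0$. Then $\xi_{\bs}(f^{\bt}v_\lambda)\neq0$, and hence $\bd\cdot\bs<\bd\cdot\bt$. So every $f^{\bt}$ with $\bt\notin S(\lambda)$ lies in $I^{\bd}(\lambda)$. The remaining $\dim V(\lambda)$ monomials therefore span $V^{\bd}(\lambda)$, and both assertions follow by comparing dimensions.
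\end{proof}

\section{Finite generation arising from the Frobenius trace}\label{two}

We use \cite[Part II]{Jan} for flag schemes and \cite[Section 1.3]{BK} for the trace map.

\subsection{Reduction modulo $p$}
The flag variety, its line bundles and the coordinates on its open cell are defined over $\ZZ$. Let $X$ be the resulting smooth projective $\ZZ$-scheme. Over any field its canonical bundle $\omega$ is isomorphic to $\cL_{-2\rho}$.

For a prime $p$ put $\KK=\overline{\mathbb F}_p$. Restriction to the open cell identifies $H^0(X_\KK,\cL_\lambda)$ with a subspace $R_p(\lambda)\subset\KK[x_1,\ldots,x_N]$. We define $S_p(\lambda)$ and the monoid $\Gamma_p$ as before.

\begin{lemma}\label{lem:red}
For each fixed $\lambda\in\cP$ we have $S_p(\lambda)=S(\lambda)$ for all but finitely many $p$.
\end{lemma}

\begin{proof}
The space $R(\lambda)$ has a basis of sections defined over $\mathbb Q$ whose smallest terms are the $x^{\bs}$, $\bs\in S(\lambda)$. For almost all $p$ these sections can be reduced modulo $p$, so $S(\lambda)\subset S_p(\lambda)$. By semicontinuity, $\dim R_p(\lambda)=\dim R(\lambda)$ for almost all $p$.
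\end{proof}

\begin{lemma}\label{lem:trace}
If $z\in\Lambda$ and $pz-\kappa\in\Gamma_p$, then $z-\kappa\in\Gamma_p$.
\end{lemma}

\begin{proof}
Let $\mathrm{Fr}$ be the absolute Frobenius morphism of the smooth variety $X_\KK$. The trace map is an $\mathcal O$-linear map $\mathrm{Fr}_*\omega\to\omega$. On the open cell, with $\omega$ trivialized by $dx_1\wedge\cdots\wedge dx_N$, it is the additive map $\tau$ given by
\[
\tau(c\,x^{p\mathbf a-\one})=c^{1/p}x^{\mathbf a-\one}\qquad(c\in\KK,\ \mathbf a\in\ZZ_{>0}^N),
\]
and by $\tau=0$ on the multiples of all other monomials \cite[Section 1.3]{BK}. This trivialization agrees with that of $\cL_{-2\rho}$ up to a constant, because affine space has only constant units.

Write $z=(\mu,\bt)$. Tensoring the trace map with $\cL_\mu$ and using $\mathrm{Fr}^*\cL_\mu=\cL_{p\mu}$, we obtain
\[
\tau\bigl(R_p(p\mu-2\rho)\bigr)\subset R_p(\mu-2\rho).
\]
By assumption there is $g\in R_p(p\mu-2\rho)$ with $\nu(g)=p\bt-\one$. The map $p\mathbf a-\one\mapsto\mathbf a-\one$ is strictly increasing for the monomial order. Hence $\tau(g)\neq0$ and $\nu(\tau(g))=\bt-\one$.
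\end{proof}

\subsection{Interior lattice points}
The next statement is about characteristic zero, and it needs no hypothesis on $\kappa$.

\begin{proposition}\label{prop:int}
If $z\in\Lambda$ is an interior point of $C$, then $z-\kappa\in\Gamma$.
\end{proposition}

\begin{proof}
A convex set and its closure have the same interior. So $z$ is interior to the cone spanned by finitely many elements $\gamma_1,\ldots,\gamma_e\in\Gamma$. After adding further elements, we may assume that the $\gamma_i$ generate the group $\Lambda$. We can write $z=\sum c_i\gamma_i$ with all $c_i>0$.

As $p$ varies, the lattice vectors $pz-\kappa-\sum\lfloor pc_i\rfloor\gamma_i$ stay bounded. They are therefore integral combinations of the $\gamma_i$ with bounded coefficients. It follows that $pz-\kappa\in\sum\NN\gamma_i$ for all large $p$.

By Lemma~\ref{lem:red}, all $\gamma_i$ lie in $\Gamma_p$ for large $p$. Thus $pz-\kappa\in\Gamma_p$, and Lemma~\ref{lem:trace} gives $z-\kappa\in\Gamma_p$. The element $z-\kappa$ does not depend on $p$, so Lemma~\ref{lem:red} now gives $z-\kappa\in\Gamma$.
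\end{proof}

\subsection{Proof of Theorem B}
If $z\in C\cap\Lambda$, then $z+\kappa$ is interior to $C$, and $z\in\Gamma$ by Proposition~\ref{prop:int}. Thus $\Gamma=C\cap\Lambda$.

A closed convex set with non-empty interior is the intersection of its tangent half-spaces \cite[Theorem 18.8]{Roc}. These are the supporting half-spaces at the boundary points where the supporting hyperplane is unique. Let $y$ be such a point of $C$, and let $\{\ell\geq0\}$ be its tangent half-space. We normalize the linear form $\ell$ by $\ell(\kappa)=1$.

\medskip
\noindent\textbf{Claim:} $\ell(\Lambda)\subset\ZZ$.

\medskip
\noindent\textit{Proof of the claim.}
Otherwise there is $z\in\Lambda$ with $0<\ell(z)<1$. Fix $\delta$ with $0<\delta<\ell(z)$. Since the supporting hyperplane at $y$ is unique, the convex cone $C+\RR y$ has closure $\{\ell\geq0\}$, and hence contains $\{\ell>0\}$. Applying this to $z-\delta\kappa$ gives
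\[
z+ty\in\delta\kappa+C\qquad\text{for all large }t .
\]
So $C$ contains a ball around $z+ty$ whose radius does not depend on $t$.

By Dirichlet's approximation theorem, there are arbitrarily large integers $t$ for which $ty$ is as close as we wish to a point $z'\in\Lambda$. For a good enough approximation, $z+z'$ is interior to $C$ and $\ell(z+z')<1$. Then $z+z'-\kappa$ lies in $\Gamma$ by Proposition~\ref{prop:int}, although $\ell$ is negative on it. This contradiction proves the claim.

\medskip
Since $\kappa$ is interior, the linear forms which are non-negative on $C$ and equal to $1$ at $\kappa$ form a bounded set. Only finitely many of them are integral. So $C$ is defined by finitely many integral inequalities, and $\Gamma$ is finitely generated by Gordan's lemma.\qed

\section{Quantum groups}\label{three}

We follow \cite{Lus}, with the conventions of \cite[Section 2]{FFR1}.

\subsection{Recollections}
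Let $T_i=T''_{i,1}$ be Lusztig's automorphisms, and put $F_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(F_{i_k})$. The ordered monomials $F^{\bt}$ form a basis of $U^-=U_q(\n^-)$. For $j<k$, the Levendorskii--Soibelman formula reads
\begin{equation}\label{eq:LS}
F_{\beta_k}F_{\beta_j}-q^{-(\beta_j,\beta_k)}F_{\beta_j}F_{\beta_k}=\sum_{\bt}c^{jk}_{\bt}F^{\bt},
\end{equation}
where $\bt$ is supported on $\{j+1,\ldots,k-1\}$ and $\sum t_l\beta_l=\beta_j+\beta_k$. We call the linear forms
\[
\bd\longmapsto d_j+d_k-\bd\cdot\bt\qquad(c^{jk}_{\bt}\neq0)
\]
the \emph{LS forms}. We use two known facts.
\begin{itemize}
\item A function $\bd:\Delta_+\to\ZZ_{>0}$ lies in $\cD^q_{\ww}$ if and only if all LS forms are positive on it \cite[Theorem A]{BFF}.
\item Each $L_p$ with $p\in\mathcal E$ is an LS form \cite[Theorem 3]{FFR2}.
\end{itemize}

\subsection{The degrees $\bd^{(p)}$}

\begin{lemma}\label{lem:dp}
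Every LS form is non-negative on every $\bd^{(p)}$.
\end{lemma}

\begin{proof}
Consider a term of \eqref{eq:LS}. If $k\le p$, all entries of $\bd^{(p)}$ involved are zero. If $j>p$, they are the values of a linear form on the root lattice, so the LS form vanishes for weight reasons.

Let $j\le p<k$, and put $T=(T_{i_1}\cdots T_{i_p})^{-1}$. Let $U^{\geq0}$ be the subalgebra generated by the $E_i$ and $K_i^{\pm1}$. For $l>p$, the element $T(F_{\beta_l})=T_{i_{p+1}}\cdots T_{i_{l-1}}(F_{i_l})$ lies in $U^-$ and has weight $-w_p^{-1}\beta_l$. For $l\le p$ we have
\[
T(F_{\beta_l})=T_{i_p}^{-1}\cdots T_{i_{l+1}}^{-1}(-E_{i_l}K_{i_l})\in U^{\geq0},
\]
because $s_{i_p}\cdots s_{i_l}$ is reduced \cite[Section 40.1]{Lus}.

The triangular decomposition gives $U_q(\g)=\bigoplus_\gamma U^{\geq0}U^-_{-\gamma}$. The elements $T(F^{\bt})$ are linearly independent, and $T(F^{\bt})$ lies in the summand with index
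\[
\gamma(\bt)=\sum_{l>p}t_l\,w_p^{-1}\beta_l .
\]
Moving an element of $U^{\geq0}$ to the left of a product of generators $F_i$ can only delete some of these generators. So $T$ maps the left side of \eqref{eq:LS} into the sum of the summands with $w_p^{-1}\beta_k-\gamma\in\sum_i\NN\alpha_i$. Hence $c^{jk}_{\bt}\neq0$ implies $w_p^{-1}\beta_k-\gamma(\bt)\in\sum_i\NN\alpha_i$. The coefficient of $\alpha_{i_p}$ in this difference is the value of the LS form on $\bd^{(p)}$.
\end{proof}

\begin{lemma}\label{lem:dual}
For $l,p\in\mathcal E$, the form $L_l$ vanishes on all linear forms on the root lattice, and $L_l(\bd^{(p)})=\delta_{lp}$.
\end{lemma}

\begin{proof}
Put $\alpha=\alpha_{i_l}$. We have $w_k\alpha=w_{k-1}\alpha-\langle\alpha,\alpha_{i_k}^\vee\rangle\beta_k$. Summing over $k$ gives, for $l\le p<l^+$,
\begin{equation}\label{eq:tele}
\beta_{l^+}+\sum_{p<k<l^+}\langle\alpha,\alpha_{i_k}^\vee\rangle\beta_k=w_p\alpha .
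\end{equation}
For $p=l$ the right side is $-\beta_l$, which proves the first assertion.

If $p<l$, the first assertion gives $L_l(\bd^{(p)})=0$. If $p\geq l^+$, all entries involved are zero. If $l\le p<l^+$, then by \eqref{eq:tele} the number $L_l(\bd^{(p)})$ is the coefficient of $\alpha_{i_p}$ in $\alpha$, which is $\delta_{lp}$.
\end{proof}

\subsection{Proof of Theorem C}
The set $\mathcal E$ has $N-n$ elements. By Lemma~\ref{lem:dual}, the $L_p$ are linearly independent, and their common kernel is the $n$-dimensional space of linear forms on the root lattice. So every $\bd\in\RR^N$ can be written as
\[
\bd=\eta+\sum_{p\in\mathcal E}L_p(\bd)\,\bd^{(p)}
\]
with $\eta$ linear, and the coefficients are unique. This proves (2)$\Leftrightarrow$(3).

By this formula and Lemma~\ref{lem:dp}, all LS forms are non-negative wherever all $L_p$ are. Conversely, the $L_p$ are LS forms. So the two families define the same closed cone. Both consist of finitely many non-zero forms, so in both cases the strict inequalities define the interior of this cone. This proves (1)$\Leftrightarrow$(2).\qed

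\section{PBW-type filtration in types $B_n$ and $D_n$}\label{four}

\subsection{Roots and coordinates}\label{sec:roots}
Let $\g=\mathfrak{so}_m$ with $m\in\{2n,2n+1\}$ and $m\geq5$. Put
\[
\bar\jmath=m+1-j,\qquad r=\Bigl\lfloor\frac{m-1}{2}\Bigr\rfloor,\qquad b=\overline{r+1}=m-r.
\]
Thus $r=n$ and $b=r+1$ in type $B_n$, while $r=n-1$ and $b=r+2$ in type $D_n$.

Let $e_1,\ldots,e_m$ be a basis of $\CC^m$, with the symmetric form $\langle e_i,e_j\rangle=\delta_{i\bar\jmath}$. Let $\ve_j$ be the weight of $e_j$, so that $\ve_{\bar\jmath}=-\ve_j$. The positive roots are the $\ve_i-\ve_j$ with $(i,j)$ in
\[
Y=\{(i,j)\mid 1\le i<j,\ i+j\le m\}.
\]
We call $i$ the row and $j$ the column of $(i,j)$; the rows are $1,\ldots,r$. As root vectors we take $f_{ij}=E_{ji}-E_{\bar\imath\bar\jmath}$, where the $E_{ij}$ are matrix units. The corresponding variable is $x_{ij}$, and the corresponding unit vector of $\ZZ^N$ is $\chi_{ij}$. For $A\subset Y$ put $\chi_A=\sum_{(i,j)\in A}\chi_{ij}$.

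We enumerate $Y$ by increasing row, and within a row by increasing column. This is the enumeration given by the reduced decomposition $\ww=\sigma_1\cdots\sigma_r$, where
\[
\sigma_i=s_i\cdots s_{n-1}s_ns_{n-1}\cdots s_i\quad(B_n),\qquad
\sigma_i=s_i\cdots s_{n-2}\,s_{n-1}s_n\,s_{n-2}\cdots s_i\quad(D_n),
\]
and where in type $D_n$ the commuting letters $s_{n-1},s_n$ are interchanged for even $i$. Indeed, the roots of the word $\sigma_i$ are those of row $i$. The element $\sigma_i$ changes the sign of $\ve_i$, and in type $D_n$ also that of $\ve_n$.

We use the lexicographic order: $\bs<\bt$ if the first non-zero entry of $\bt-\bs$ is positive.

\subsection{The case of exterior powers}
For $1\le k\le r$, the vector $e_1\wedge\cdots\wedge e_k$ is a highest weight vector of weight $\theta_k=\ve_1+\cdots+\ve_k$. We have $\theta_k=\varpi_k$ for $k<r$. Moreover, $\theta_r=2\varpi_n$ in type $B_n$, and $\theta_r=\varpi_{n-1}+\varpi_n$ in type $D_n$.

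\begin{definition}
A subset $A=\{(i_1,j_1),\ldots,(i_t,j_t)\}$ of $Y$ is \emph{$k$-nested} if
\[
i_1<\cdots<i_t\le k<j_t<\cdots<j_1 .
\]
The empty set is allowed.
\end{definition}

\begin{proposition}\label{prop:minors}
Let $1\le k\le r$, and let $A$ be $k$-nested.
\begin{enumerate}
\item We have $\chi_A\in S(\theta_k)$.
\item If $A\neq\emptyset$ and $j_1=r+1$, then also $\chi_A+\chi_{i_1,b}\in S(\theta_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The root vectors of one row commute. So $u(x)=u_1\cdots u_r$ with $u_l=\exp(\sum_jx_{lj}f_{lj})$. Let $W_l$ be the span of the $e_j$ with $l<j<\bar l$, and put $y_l=\sum_{l<j<\bar l}x_{lj}e_j$. Then
\begin{equation}\label{eq:ul}
u_le_l=e_l+y_l-\tfrac12\langle y_l,y_l\rangle e_{\bar l},\qquad
u_lw=w-\langle y_l,w\rangle e_{\bar l}\quad(w\in W_l).
\end{equation}
The product $u_{l+1}\cdots u_r$ fixes $e_l$ and preserves $W_l$.

For $1\le l\le k$ and a subset $J\subset\{l,\ldots,\bar l\}$ with $k-l+1$ elements, let $D^l_J$ be the coefficient of $\bigwedge_{j\in J}e_j$ in $u_l\cdots u_r(e_l\wedge\cdots\wedge e_k)$. Put $D^{k+1}_\emptyset=1$. The minor $D^l_J$ involves only variables of the rows $\geq l$, and $D^1_J\in R(\theta_k)$. Expanding along the first factor of the wedge product and using \eqref{eq:ul}, we obtain three rules.

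\smallskip
(i) If $l\in J$ and $\bar l\notin J$, then $D^l_J=D^{l+1}_{J\setminus\{l\}}$.

\smallskip
(ii) If $l,\bar l\notin J$, then $D^l_J=\sum_{j\in J}\pm x_{lj}D^{l+1}_{J\setminus\{j\}}$. Hence, for $j=\max J$,
\[
\nu(D^l_J)=\chi_{lj}+\nu(D^{l+1}_{J\setminus\{j\}}),
\]
provided that the last minor is non-zero.

\smallskip
(iii) Let $J=J'\cup\{\bar l\}$ with $J'\subset\{l+1,\ldots,r\}$. Set the variables $x_{l,l+1},\ldots,x_{lr}$ equal to zero. Then the coordinates of $u_le_l$ indexed by $J'$ vanish, and $\langle y_l,y_l\rangle$ becomes a non-zero multiple of $x_{l,r+1}x_{lb}$. So $D^l_J$ becomes a non-zero multiple of $x_{l,r+1}x_{lb}D^{l+1}_{J'}$. The variables set to zero precede all other variables of $D^l_J$. Hence
\[
\nu(D^l_J)=\chi_{l,r+1}+\chi_{lb}+\nu(D^{l+1}_{J'}),
\]
provided that $D^{l+1}_{J'}\neq0$.

\smallskip
For $1\le l\le k+1$ put
\[
J_l=\bigl(\{l,\ldots,k\}\setminus\{i_1,\ldots,i_t\}\bigr)\cup\{j_a\mid i_a\geq l\}.
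\]
We have $\bar l\notin J_l$, because $i_a\geq l$ implies $j_a\le m-l$. If $l\le k$ is not one of the $i_a$, then $l\in J_l$ and $J_{l+1}=J_l\setminus\{l\}$. If $l=i_a$, then $l\notin J_l$, $j_a=\max J_l$ and $J_{l+1}=J_l\setminus\{j_a\}$. By descending induction, (i) and (ii) give
\[
D^l_{J_l}\neq0,\qquad \nu(D^l_{J_l})=\sum_{i_a\geq l}\chi_{i_aj_a}.
\]
The case $l=1$ is (1).

For (2), put $l=i_1$. Since $j_1=r+1$ and $k\le r$, we have $J_{l+1}\subset\{l+1,\ldots,r\}$. Take $J=\{1,\ldots,l-1\}\cup J_{l+1}\cup\{\bar l\}$. Applying (i) $l-1$ times and then (iii) gives $\nu(D^1_J)=\chi_A+\chi_{lb}$.
\end{proof}

\subsection{The interior point}\label{sec:interior}
For $3\le c\le m$ consider the antidiagonal
\[
A_c=\{(i,j)\in Y\mid i+j=c\}.
\]
It has one element in each of the rows $1,\ldots,k(c)$, where $k(c)=\lfloor(c-1)/2\rfloor$, and it is $k(c)$-nested. The sets $A_c$ partition $Y$.

The function $k(c)$ takes each value $k<r$ twice. It takes the value $r$ once in type $B_n$ and twice in type $D_n$. In both cases $\sum_c\theta_{k(c)}=2\rho$, so
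\begin{equation}\label{eq:kappa}
\kappa=\sum_{c=3}^m(\theta_{k(c)},\chi_{A_c}).
\end{equation}
All summands lie in $\Gamma$ by Proposition~\ref{prop:minors}(1).

\begin{example}
For $\mathfrak{so}_7$, the antidiagonals give the monomials
\[
x_{12},\quad x_{13},\quad x_{14}x_{23},\quad x_{15}x_{24},\quad x_{16}x_{25}x_{34},
\]
for the highest weights $\varpi_1,\varpi_1,\varpi_2,\varpi_2,2\varpi_3$. From Proposition~\ref{prop:minors}(2), the next proof uses $x_{14}^2x_{23}$ and $x_{24}^2$ for $\varpi_2$, and $x_{34}^2$ for $2\varpi_3$.
\end{example}

\begin{proposition}\label{prop:kappa}
The point $\kappa$ lies in the interior of $C$.
\end{proposition}

\begin{proof}
Since $\kappa\in C$, it suffices to show that a linear form
\[
\ell(\lambda,\bs)=h(\lambda)-\sum_{(i,j)\in Y}a_{ij}s_{ij}
\]
which is non-negative on $\Gamma$ and vanishes at $\kappa$ is zero. Write $a(A)=\sum_{(i,j)\in A}a_{ij}$. Such a form vanishes on every summand of \eqref{eq:kappa}, so
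\begin{equation}\label{eq:tight}
\sum a_{ij}s_{ij}\le h(\theta_{k(c)})=a(A_c)\qquad\text{for all }\bs\in S(\theta_{k(c)}).
\end{equation}
For $(i,j)\in Y$ let
\[
H_{ij}=\sum_{l=1}^{i}a_{l,\,i+j-l}
\]
be the sum of the $a$'s over the part of $A_{i+j}$ in the rows $\le i$, and put $H_{0j}=0$. We apply \eqref{eq:tight} to three modifications of an antidiagonal.

First, removing $(i,j)$ from $A_{i+j}$ leaves a nested set. Therefore
\begin{equation}\label{eq:pos}
a_{ij}\geq0 .
\end{equation}

Second, suppose that $(i,j)$ and $(i,j+1)$ lie in $Y$, and let $c=i+j$. Move the elements of $A_c$ in the rows $\le i$ one column to the right. The result is a $k(c)$-nested subset of $Y$. Therefore
\begin{equation}\label{eq:mon}
H_{i,j+1}\le H_{ij}.
\end{equation}

Third, let $1\le i\le r$ and $c=i+r+1$. Proposition~\ref{prop:minors}(2) applies to the part of $A_c$ in the rows $\geq i$. Therefore
\begin{equation}\label{eq:quad}
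a_{ib}\le H_{i-1,r+2}.
\end{equation}

Since $b\le r+2$, the inequalities \eqref{eq:mon} and \eqref{eq:quad} give
\[
H_{ib}=a_{ib}+H_{i-1,b+1}\le H_{i-1,r+2}+H_{i-1,b+1}\le 2H_{i-1,b}\qquad(1\le i\le r).
\]
Starting from $H_{0b}=0$ and using \eqref{eq:pos}, we find $H_{rb}=0$. As $r+b=m$ and $k(m)=r$, this means that $h(\theta_r)=a(A_m)=0$.

For $k<r$, the set $A_{2k+2}$ is also $(k+1)$-nested. Hence $h(\theta_k)=a(A_{2k+2})\le h(\theta_{k+1})$. So $h(\theta_k)\le0$ for all $k$, and thus $h(2\rho)\le0$. On the other hand, $h(\varpi_i)=\ell(\varpi_i,0)\geq0$ for all $i$. It follows that $h=0$. Finally, $\ell(\kappa)=0$ gives $\sum a_{ij}=0$, and \eqref{eq:pos} shows that all $a_{ij}$ vanish.
\end{proof}

\subsection{Proof of Theorem A}
By Proposition~\ref{prop:kappa} and Theorem~B, the cone $C$ is rational polyhedral, and $\Gamma=C\cap\Lambda$ is finitely generated. For $\lambda\in\cP_+$ put
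\[
P(\lambda)=\{\bs\in\RR^N\mid(\lambda,\bs)\in C\}.
\]
This is a rational polyhedron. Its set of lattice points is $S(\lambda)$, which is finite and non-empty. So $P(\lambda)$ is a polytope.

Let $d_k=M^{N-k}$ with $M\geq3$. Then $d_p>2\sum_{k>p}d_k$, and the entries of the Cartan matrix are at least $-2$. So $L_p(\bd)>0$ for all $p\in\mathcal E$, and $\bd\in\cD^q_{\ww}$ by Theorem~C. We also see directly that $\bd\in\cD$: if $\beta_j+\beta_k=\beta_l$ with $j<k$, then $j<l$, and so $d_j>d_l$.

If $\bs<\bt$ lexicographically, then $\bd\cdot\bs<\bd\cdot\bt$ for all large $M$. We take $M$ so large that this holds for the finitely many pairs of Proposition~\ref{prop:mono}. That proposition gives (1) and (2).

At $q=1$, the module $V_q(\lambda)$ specializes to $V(\lambda)$, and $F_\beta$ specializes to a non-zero multiple of $f_\beta$ \cite[Sections 2.2 and 2.3]{FFR1}. A non-trivial linear relation among the $F^{\bs}\mathbf v_\lambda$, $\bs\in S(\lambda)$, could be scaled so that its coefficients are regular at $q=1$ and not all zero there. It would then specialize to a non-trivial relation among the basis vectors $f^{\bs}v_\lambda$ of $V(\lambda)$. So there is no such relation. Since $\dim V_q(\lambda)=\dim V(\lambda)$, this proves (3).\qed

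\subsection{Example}
The monoid $\Gamma$ need not be generated by its elements of fundamental highest weight.

\begin{example}\label{ex:mink}
Let $\g=\mathfrak{so}_8$, with $\varpi_3=\frac12(\ve_1+\ve_2+\ve_3-\ve_4)$ and $\varpi_4=\frac12(\ve_1+\ve_2+\ve_3+\ve_4)$. The antidiagonal $A_7$ gives
\[
\chi_{16}+\chi_{25}+\chi_{34}\in S(\varpi_3+\varpi_4).
\]
Suppose that this point lies in $S(\varpi_3)+S(\varpi_4)$. Since $f_{25}\in I^{\bd}(\varpi_3)$ and $f_{34}\in I^{\bd}(\varpi_4)$, either $\chi_{16}+\chi_{34}\in S(\varpi_3)$ or $\chi_{16}+\chi_{25}\in S(\varpi_4)$. The first is impossible, because no weight of $V(\varpi_3)$ has $\ve_3$-coordinate $-\frac32$. The second is impossible, because the weight space of $V(\varpi_4)$ of weight $-\varpi_4$ is spanned by $f_{17}f_{35}v_{\varpi_4}$, and $\chi_{17}+\chi_{35}<\chi_{16}+\chi_{25}$.
\end{example}

\subsection{Other types and remaining questions}\label{sec:other}
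Theorem~B and Proposition~\ref{prop:mono} hold in every type. To prove (C1) for one of $F_4,E_6,E_7,E_8$, it would suffice to find a monomial order which refines a degree in $\cD$, together with finitely many elements of $\Gamma$ whose cone contains $\kappa$ in its interior. We have not found such an order, and we do not claim that this condition is necessary.

Two questions also remain in types $B_n$ and $D_n$. First, the proof of Theorem~B shows that every facet of $C$ is given by an integral form with $\ell(\kappa)=1$, but it does not list these forms. Second, Theorem~A(3) concerns $V_q(\lambda)$ and not its associated graded module. Specialization gives $\dim\ff_kV_q(\lambda)\geq\dim\ff_kV(\lambda)$. To conclude that the quantum annihilating ideal is spanned by the same monomials as $I^{\bd}(\lambda)$, one needs the opposite inequality, which we do not prove. Neither question affects (C1) or (C2).

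\end{document}
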